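\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{{\bf R}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\fin}{\hfill $//$\medskip}

\title{Geometric $L^p$ Hardy inequalities with a sharp spectral remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a convex or mean convex domain in $\R^N$ we prove an $L^p$ Hardy inequality that contains the full series of sharp logarithmic corrections and the best possible multiple of the first Dirichlet eigenvalue. It yields a volume remainder whose constant is optimal up to an absolute factor, for all $p$ and $N$. We then show that the ball never gives the best constant in the volume term. As $N\to\infty$ the ball is asymptotically optimal for $p\geq 4$, but not for $p=2$.
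\end{abstract}

\section{Introduction}

Let $1<p<\infty$, $N\geq2$, and let $d(x)=\dist(x,\partial\Omega)$, where $\Omega\subsetneq\R^N$ is a convex domain. In Hardy's inequality
\[
\io|\nabla u|^pdx\geq c_p\io\frac{|u|^p}{d^p}dx,\qquad c_p=\Big(\frac{p-1}{p}\Big)^p,\qquad u\in W^{1,p}_0(\Omega),
\]
the constant cannot be increased \cite{MMP,MS}, but there is room for lower order terms. We write
\[
\Lambda_p(\Omega)=\inf_{u\in C_c^\infty(\Omega)}\frac{\io|\nabla u|^pdx-c_p\io d^{-p}|u|^pdx}{\io|u|^pdx}.
\]
Brezis and Marcus \cite{BM} bounded $\Lambda_2(\Omega)$ from below in terms of the diameter and asked for a bound in terms of the volume. If $a_N$ is the volume of the unit ball $B$, the best constant in such a bound is
\[
\kappa_{N,p}=\inf\big\{\Lambda_p(\Omega)\,(|\Omega|/a_N)^{p/N}:\ \Omega\subset\R^N\mbox{ bounded and convex}\big\}.
\]
M. and T. Hoffmann-Ostenhof and Laptev \cite{HHL} proved that $\kappa_{N,2}\geq N/4$, and Tidblom \cite{T} that
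\[
\kappa_{N,p}\geq k_p:=(p-1)c_p/K_p,
\]
where $K_p$ is the mean value of $|\omega_1|^p$ over $\omega\in S^{N-1}$.

Barbatis, Filippas and Tertikas \cite{BFT3} combined this with the sharp logarithmic corrections of \cite{BFT2}. For $0<t<1$ let $X_1(t)=(1-\log t)^{-1}$ and $X_{i+1}=X_1\circ X_i$. For $0\leq k\leq\infty$ put
\[
\eta_k=\sum_{i=1}^kX_1\cdots X_i,\qquad S_k=\sum_{i=1}^kX_1^2\cdots X_i^2,\qquad z_p=\Big(\frac{p-1}{p}\Big)^{p-1},
\]
\[
I_k[u]=\io|\nabla u|^pdx-c_p\io\frac{|u|^p}{d^p}dx-\frac{z_p}{2}\io\frac{|u|^p}{d^p}S_k(d/D)\,dx .
\]
Their Theorem A states that for bounded convex $\Omega$, finite $k$ and $D\geq D_0(k,p,\diam\,\Omega)$,
\begin{equation}
I_k[u]\geq k_p(1-\eta_D-a\eta_D^2)^{\frac{p}{p-1}}\Big(\frac{a_N}{|\Omega|}\Big)^{\frac pN}\io|u|^pdx,
\label{old}
\end{equation}
where $\eta_D=\eta_k(\diam\,\Omega/(2D))$ and $a=k(p-2)_+/(3(p-1))$.

These proofs average one-dimensional inequalities over all directions. That produces multiples of $1/K_p$, which grows like $N^{p/2}$. Further volume bounds were given by Evans and Lewis \cite{EL}, whose constant we discuss in Section 4, and by Nasibullin \cite{N1,N2}. Bounds in terms of the inradius $\delta=\sup d$ were found by Filippas, Maz'ya and Tertikas \cite{FMT}. Avkhadiev and Wirths \cite{AW} proved the sharp estimate
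\begin{equation}
\Lambda_2(\Omega)\geq\lambda_0^2/\delta^{2},
\label{aw}
\end{equation}
where $\lambda_0=0.940\ldots$ is the first positive zero of $J_0(t)-2tJ_1(t)$. Recently Gabdulkhalikov and Nasibullin \cite{GN} computed $\Lambda_2(B)$. They note that the sharp constants for the volume and for the diameter are unknown.

Our main result measures the remainder by the principal frequency
\[
\lambda_p(\Omega)=\inf_{u\in C_c^\infty(\Omega)}\frac{\io|\nabla u|^pdx}{\io|u|^pdx}.
\]
In place of convexity we only assume
\begin{equation}
-\Delta d\geq0\quad\mbox{in the sense of distributions in }\Omega. \tag{C}
\end{equation}
This holds for convex domains and for $C^2$ domains with nonnegative mean curvature \cite{LLL}. We set
\[
\ell_p=\lambda_p((-1,1))=(p-1)\Big(\frac{\pi}{p\sin(\pi/p)}\Big)^p,\qquad R=\Big(\frac{\ell_p}{\lambda_p(\Omega)}\Big)^{1/p}.
\]
Under (C) one has $R\leq\delta$, as we recall in Section 2. Finally, for $0<s<1$ let
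\[
\nu_{p,k}(s)=\inf_v\frac{\int_0^1|v'|^pdt-\int_0^1\big(c_p+\frac{z_p}{2}S_k(st)\big)t^{-p}|v|^pdt}{\int_0^1|v|^pdt},
\]
the infimum being over Lipschitz functions that vanish near $t=0$. For $k=0$ this is a number $\nu_p$, and $\nu_2=\lambda_0^2$ by \cite{AW}.

\medskip
{\bf Theorem A} {\em There is an absolute constant $M$ with the following property. Let $1<p<\infty$ and $0\leq k\leq\infty$, let $\Omega$ satisfy {\rm (C)} and have finite inradius $\delta$, and let $D\geq M\delta$. Then
\begin{equation}
I_k[u]\geq\frac{\nu_{p,k}(R/D)}{\ell_p}\,\lambda_p(\Omega)\io|u|^pdx,\qquad u\in W^{1,p}_0(\Omega),
\label{main}
\end{equation}
and
\begin{equation}
\nu_{p,k}(s)\geq z_p\Big(p-1+\frac1p\Big)\big(1-2\eta_k(s)\big)>0,\qquad 0<s\leq 1/M.
\label{nu}
\end{equation}
For all $N,p,k$ and each value of $D/\delta$, the right side of (\ref{main}) cannot be multiplied by a constant larger than one, even in the class of bounded convex domains.}
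\medskip

For $p=2$ and $k=0$ this is the sharp inequality
\[
\Lambda_2(\Omega)\geq\frac{4\lambda_0^2}{\pi^2}\,\lambda_2(\Omega),
\]
which contains (\ref{aw}) because $R\leq\delta$. When $|\Omega|<\infty$, the Faber--Krahn inequality turns (\ref{main}) into
\begin{equation}
I_k[u]\geq\frac{\nu_{p,k}(R/D)}{\ell_p}\,\lambda_p(B)\Big(\frac{a_N}{|\Omega|}\Big)^{\frac pN}\io|u|^pdx .
\label{vol}
\end{equation}
This constant is never smaller than the one in (\ref{old}), see Section 3, and it grows like $N^p$ instead of $N^{p/2}$. Moreover the series may now be infinite, and the threshold for $D$ is independent of $k$ and $p$.

We next ask how close this is to the best volume constant. Let $h(\Omega)=\inf_f\io|\nabla f|dx/\io|f|dx$, $f\in C_c^\infty(\Omega)$, be the Cheeger constant, and let $j_\nu$ be the first positive zero of $J_\nu$.

\medskip
{\bf Theorem B} {\em {\rm (i)} For all $N$ and $p$,
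\[
\tfrac16\lambda_p(B)<\frac{\nu_p}{\ell_p}\lambda_p(B)\leq\kappa_{N,p}\leq\lambda_p(B).
\]
{\rm (ii)} If $p\geq4$ and $\Omega$ satisfies {\rm (C)}, then $\Lambda_p(\Omega)\geq(h(\Omega)/p)^p$. For these $p$,
\[
\kappa_{N,p}\geq\Big(\frac Np\Big)^p\qquad\mbox{and}\qquad\lim_{N\to\infty}\frac{\kappa_{N,p}}{(N/p)^p}=\lim_{N\to\infty}\frac{\kappa_{N,p}}{\Lambda_p(B)}=1.
\]
{\rm (iii)} For $p=2$ we have $\kappa_{N,2}\geq\frac{3}{14}N^2$, and also
\[
\kappa_{N,2}\geq\omega^2\Big(1-\frac{J_{N/2}(\omega)^2}{6J_{N/2-1}(\omega)^2}\Big),\qquad 0<\omega<j_{N/2-1}.
\]}

Part (ii) says that for $p\geq4$ the right sides of Hardy's inequality and of Cheeger's inequality $\lambda_p\geq(h/p)^p$ (see \cite{KF}) can be added with no loss in either constant.

In view of Theorem B one expects a Faber--Krahn inequality for $\Lambda_p$, that is, $\kappa_{N,p}=\Lambda_p(B)$. This is false in every case.

\medskip
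{\bf Theorem C} {\em {\rm (i)} For every $N\geq2$ and $1<p<\infty$ there is a convex polytope $P\subset B$ with $\Lambda_p(P)<\Lambda_p(B)$. Hence the ball does not minimize $\Lambda_p$ among convex domains of given volume, surface area or diameter.

{\rm (ii)} For $p=2$ we have $\limsup_{N\to\infty}\kappa_{N,2}/N^2<\frac14=\lim_{N\to\infty}\Lambda_2(B)/N^2$.}
\medskip

The exact value of $\kappa_{N,p}$ for fixed $N$ remains open.

For Theorem A we compare two ground state representations, one for the Hardy functional and one for the Dirichlet integral. Each is a form of the Picone identity \cite{AH}, and (C) enters as in the vector field method of \cite{BFT1}. Theorem B also uses the isoperimetric inequality. Theorem C rests on the fact that the ground state of the Hardy functional has infinite Dirichlet integral.

\section{Preliminary inequalities}

We write $p'=p/(p-1)$, so that $z_p=p'c_p$ and $z_p^{p'}=c_p$. A {\em test function} is a Lipschitz function with compact support in $\Omega$. By Fatou's lemma it is enough to prove our inequalities for test functions. Since $|\nabla d|=1$ a.e., the level sets of $d$ have measure zero. The first lemma is standard, and holds for $N=1$ as well.

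\begin{lemma}\label{field}
Assume {\rm (C)}. Let $g\geq0$ be piecewise $C^1$ on the range of $d$, with at most finitely many jumps, all downward. Then for test functions $f\geq0$ and $u$,
\begin{align}
&\io\big(g'(d)f+g(d)\nabla d\cdot\nabla f\big)dx\geq0,\label{sup}\\
&\io|\nabla u|^pdx\geq\io\big(-g'(d)-(p-1)g(d)^{p'}\big)|u|^pdx.\label{vf}
\end{align}
\end{lemma}
{\em Proof.} For continuous $g$, (\ref{sup}) is (C) tested with $g(d)f$. A downward jump of size $c$ at $t_1$ is removed by adding $c(1-(t-t_1)/\epsilon)_+$ for $t>t_1$. This does not increase $g'$, and we let $\epsilon\to0$. Taking $f=|u|^p$ and using Young's inequality gives (\ref{vf}). \fin

If $g=z_pt^{1-p}(1-\theta(t))$ with $\theta\leq1$, a direct computation gives
\begin{equation}
-g'-(p-1)g^{p'}=t^{-p}\big[c_p+z_p\big(t\theta'-\Psi(\theta)\big)\big],
\label{psi}
\end{equation}
where $p'\Psi(\theta)=1-p(1-\theta)+(p-1)(1-\theta)^{p'}$. We have
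\[
\Psi(0)=\Psi'(0)=0,\qquad\Psi''(\theta)=(1-\theta)^{p'-2},\qquad\Psi(1)=1/p'.
\]

\begin{lemma}\label{logs}
Let $M=e^{100}$. Then (\ref{nu}) holds for $0\leq k\leq\infty$, and $t^{-p}S_k(t)$ is nonincreasing on $(0,1/M]$.
\end{lemma}
{\em Proof.} By monotone convergence $\nu_{p,\infty}=\inf_k\nu_{p,k}$, so it suffices to give bounds that are uniform in finite $k$. We drop the index $k$. The products $P_i=X_1\cdots X_i$ satisfy $tP_i'=P_i(P_1+\dots+P_i)$, whence
\[
t\eta'=\tfrac12(S+\eta^2),\qquad tS'\leq2\eta S.
\]
For $k\geq1$ the first relation gives $-t(1/\eta)'\geq\frac12$ on $(0,1)$, so $\eta(t)\leq2/\log(1/t)$. Since $S\geq X_1^2$, it follows that
\[
\eta\leq\tfrac1{50},\qquad S\geq\tfrac15\eta^2\qquad\mbox{on }(0,1/M].
\]
These bounds are trivial for $k=0$. In particular $tS'\leq pS$, which is the monotonicity assertion.

Now let $s\leq1/M$ and $0<t\leq1$. Evaluate $\eta$ and $S$ at $st$, and set $\theta_0=\eta+5\eta^2$. Then
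\[
t\theta_0'=\tfrac12(1+10\eta)(S+\eta^2)\geq\tfrac12S+\tfrac12\eta^2+6\eta^3.
\]
On $[0,1)$ we have $\Psi''\leq(1-\theta)^{-1}$, hence $\Psi(\theta)\leq\frac12(\theta^2+\theta^3)$. Therefore
\[
\Psi(\theta_0)\leq\tfrac12\eta^2+5\eta^3+\tfrac12\eta^3\big[25\eta+(1+5\eta)^3\big]\leq\tfrac12\eta^2+6\eta^3.
\]
Let $\gamma=1-\theta_0(1)$ and $\theta=\theta_0+\gamma t^p$, so that $\theta\leq1$. By convexity,
\[
\Psi(\theta)-\Psi(\theta_0)\leq\frac{\gamma t^p\,\Psi(1)}{1-\theta_0}\leq\frac{t^p}{p'}.
\]
Thus $t\theta'-\Psi(\theta)\geq\frac12S+(p\gamma-1/p')t^p$. We use (\ref{psi}) and apply (\ref{vf}) on $(0,2)$ to functions symmetric about $1$. This gives
\[
\nu_{p,k}(s)\geq z_p\Big(p-1+\frac1p-p\,\theta_0(1)\Big).
\]
Since $\theta_0(1)\leq\frac{11}{10}\eta(s)$ and $p\leq\frac43(p-1+\frac1p)$, (\ref{nu}) follows. \fin

For an arbitrary $R>0$ put $\lambda=\ell_pR^{-p}$. Let $\phi$ be the first Dirichlet eigenfunction of the $p$-Laplacian on $(0,2R)$, with $\phi(R)=1$. Then $\phi'>0$ on $(0,R)$, $\phi'(R)=0$ and $-(\phi'^{\,p-1})'=\lambda\phi^{p-1}$. The function $y_0=(\phi'/\phi)^{p-1}$ satisfies
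\begin{equation}
-y_0'=\lambda+(p-1)y_0^{p'}\ \mbox{ on }(0,R],\qquad y_0(R)=0,\qquad y_0(0+)=\infty.
\label{y0}
\end{equation}
Taking $R=\delta$ and $g=y_0$ in (\ref{vf}) gives the Hersch--Protter bound $\lambda_p(\Omega)\geq\ell_p\delta^{-p}$ (cf.\ \cite{Br}). This is the inequality $R\leq\delta$ of the introduction.

\begin{lemma}\label{sturm}
Let $W$ be positive, continuous and nonincreasing on $(0,R]$. Suppose that
\begin{equation}
\int_0^R|v'|^pdt\geq\int_0^RW|v|^pdt
\label{oned}
\end{equation}
for all Lipschitz $v$ vanishing near $0$. Then $\alpha:=W(R)/\lambda\leq1$. Moreover there is a positive solution of $-(\psi'^{\,p-1})'=W\psi^{p-1}$ on $(0,R]$, with $\psi(R)=1$ and $\psi'(R)=0$, such that on $(0,R)$
\begin{equation}
0<\frac{\psi'}{\psi}\leq\frac{\phi'}{\phi},\qquad\psi\,\psi'^{\,p-1}\geq\alpha\,\phi\,\phi'^{\,p-1}.
\label{two}
\end{equation}
\end{lemma}
{\em Proof.} Solve $-y'=W+(p-1)|y|^{p'}$ backwards from $y(R)=0$. Then $y>0$ to the left of $R$, and $\psi(t)=\exp(-\int_t^Ry^{1/(p-1)})$ solves the required equation as long as $y$ exists. Use in (\ref{oned}) the function that vanishes on $[0,\epsilon]$, is linear on $[\epsilon,t]$ and equals $\psi$ on $[t,R]$. Since $\int_t^R(\psi'^{\,p}-W\psi^p)=-y(t)\psi(t)^p$, we get $y(t)\leq(t-\epsilon)^{1-p}$. Hence $y$ exists on all of $(0,R]$.

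We claim that $y(t)\leq y_0(t)$ for each $t$. If $W(t)\leq\lambda$, then $W\leq\lambda$ on $[t,R]$, and the claim follows by comparison with (\ref{y0}). Otherwise $W>\lambda$ on $(0,t]$. Integrating the two equations over $(0,t)$ we then find
\[
\int_{y(t)}^\infty\frac{d\xi}{\lambda+(p-1)\xi^{p'}}\geq t=\int_{y_0(t)}^\infty\frac{d\xi}{\lambda+(p-1)\xi^{p'}},
\]
and the claim follows again.

This proves the first part of (\ref{two}). Comparing $y'(R)$ with $y_0'(R)$ gives $\alpha\leq1$. Since $\psi(R)=\phi(R)$ we also get $\psi\geq\phi$, and so
\[
\psi'(t)^{p-1}=\int_t^RW\psi^{p-1}\geq\alpha\lambda\int_t^R\phi^{p-1}=\alpha\,\phi'(t)^{p-1}.
\]
Multiplying by $\psi\geq\phi$ completes the proof. \fin

\section{The Hardy inequality}

Theorem A comes from the following principle, which carries any one-dimensional inequality with a monotone weight over to $\Omega$.

\begin{proposition}\label{transfer}
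Assume {\rm (C)}, and let $\lambda_p(\Omega)=\ell_pR^{-p}>0$. If $W$ is as in Lemma \ref{sturm}, then for all test functions $u$,
\[
\io|\nabla u|^pdx\geq\io W(\min\{d,R\})\,|u|^pdx.
\]
\end{proposition}
{\em Proof.} Extend $W,\psi,\phi$ to $t>R$ by their values at $R$. Put $m=\psi\psi'^{\,p-1}$ and $m_0=\phi\phi'^{\,p-1}$. These two functions are locally Lipschitz on $(0,\infty)$ and vanish for $t\geq R$. All functions of $t$ will be evaluated at $d(x)$. Write $u=\psi v$ and define the test function $w=\phi v$.

For $\xi,\zeta\in\R^N$ let
\[
E(\xi,\zeta)=|\xi+\zeta|^p-|\xi|^p-p|\xi|^{p-2}\xi\cdot\zeta.
\]
As a function of $\zeta$ this is convex and nonnegative, and it vanishes at $0$. Hence $aE(\xi,\zeta/a)$ is nonincreasing in $a>0$.

On $\{d<R\}$ set $a=\psi'/\psi$ and $a_0=\phi'/\phi$. We have $\nabla u=\psi'\,(v\nabla d+\nabla v/a)$ and $m'=\psi'^{\,p}-W\psi^p$, with similar formulas for $w$ and $m_0$. Consequently
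\begin{align*}
|\nabla u|^p-W|u|^p&=m\,a\,E(v\nabla d,\nabla v/a)+\nabla d\cdot\nabla(m|v|^p),\\
|\nabla w|^p-\lambda|w|^p&=m_0\,a_0\,E(v\nabla d,\nabla v/a_0)+\nabla d\cdot\nabla(m_0|v|^p).
\end{align*}
By (\ref{two}), $a\leq a_0$ and $m\geq\alpha m_0$. Therefore
\[
|\nabla u|^p-W|u|^p\geq\alpha\big(|\nabla w|^p-\lambda|w|^p\big)+\nabla d\cdot\nabla\big((m-\alpha m_0)|v|^p\big).
\]
This also holds on $\{d>R\}$, where $u=w$, $W=\alpha\lambda$, $m=m_0=0$ and $\alpha\leq1$. By (C) the last term has a nonnegative integral, so
\begin{equation}
\io\big(|\nabla u|^p-W|u|^p\big)dx\geq\alpha\io\big(|\nabla w|^p-\lambda|w|^p\big)dx.
\label{comp}
\end{equation}
The right side is nonnegative because $\lambda=\lambda_p(\Omega)$. \fin

{\em Proof of Theorem A.} Take $M$ from Lemma \ref{logs}, which gives (\ref{nu}). For finite $k$ let
\[
W(t)=t^{-p}\Big(c_p+\frac{z_p}2S_k(t/D)\Big)+\nu_{p,k}(R/D)R^{-p}.
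\]
By Lemma \ref{logs}, $W$ is positive and nonincreasing on $(0,\delta]$. It satisfies (\ref{oned}) by the definition of $\nu_{p,k}$ and scaling. Since $W(\min\{d,R\})\geq W(d)$, Proposition \ref{transfer} gives (\ref{main}). The case $k=\infty$ follows by monotone convergence.

For the sharpness, scale so that $\delta=1$ and consider $\Omega_L=(-1,1)\times(-L,L)^{N-1}$. Let $u=v(1-|x_1|)\chi(x'/L)$, where $v$ vanishes near $0$ and $\chi\in C_c^\infty((-1,1)^{N-1})$. For large $L$ we have $d=1-|x_1|$ on the support of $u$, and the $x'$-derivatives of $u$ are $O(1/L)$. So the upper limit, as $L\to\infty$, of the best coefficient of $\int|u|^p$ on $\Omega_L$ is at most $\nu_{p,k}(1/D)$. The coefficient in (\ref{main}) is at least this number, because $R\leq1$ and $\nu_{p,k}$ is nonincreasing. \fin

{\bf Remarks} (1) Every chord of $B$ has length at most $2$, so averaging over directions gives $\lambda_p(B)\geq\ell_p/K_p$. Lemmas 2.1 and 2.2 of \cite{BFT3}, with $b=R$, give $\nu_{p,k}(R/D)\geq(p-1)c_p(1-\eta_D-a\eta_D^2)^{p'}$. Thus (\ref{vol}) implies (\ref{old}) whenever both apply.

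(2) We have not optimized $M$. The proof of (\ref{main}) only needs $\eta_k(\delta/D)\leq p/2$ and $\nu_{p,k}(R/D)\geq0$. For $p=2$ this includes the whole range $\eta_D\leq1$ of \cite{BFT3}.

(3) Inequality (\ref{comp}) holds for every $R>0$, with $\lambda=\ell_pR^{-p}$, and $u\mapsto w$ is linear and injective. For $p=2$ it follows that the $j$-th min-max value of $-\Delta-\frac1{4d^2}$ is at least $4\lambda_0^2/\pi^2$ times that of the Dirichlet Laplacian, for every $j$.

\section{On the best constant in the volume term}

Here we prove Theorem B. We shall use the known fact that
\begin{equation}
\lambda_p(B)=(1+o(1))(N/p)^p,\qquad N\to\infty.
\label{ball}
\end{equation}
The lower bound is Cheeger's inequality. For the upper bound take $u=r^{-(N-1)/p}\chi(\sqrt N(1-r))$ with $r=|x|$ and $\chi\in C_c^\infty(0,1)$. Then $\|\nabla u\|_p/\|u\|_p\leq N/p+O(\sqrt N)$.

\medskip
{\em Proof of Theorem B} (i). The middle inequality is (\ref{vol}) with $k=0$, and the last one holds because $\Lambda_p(B)\leq\lambda_p(B)$. The function $1-|t|$ shows that $\ell_p\leq p+1$. Since $z_p>1/e$, (\ref{nu}) gives
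\[
\frac{\nu_p}{\ell_p}>\frac1e\cdot\frac{p^2-p+1}{p^2+p}>\frac{0.46}{e}>\frac16 .
\]

(ii) If $h(\Omega)=0$ the claim is Hardy's inequality, so by scaling let $h(\Omega)=p$. Let $A>0$ be locally Lipschitz on $(0,\infty)$, and let $g$ be as in Lemma \ref{field}. We apply the definition of $h$ to $A(d)|u|^p$ and add (\ref{sup}) with $f=|u|^p$. With $\xi=\nabla u/u$ this gives
\[
\int_{\{u\neq0\}}T\,|u|^pdx\geq0,\qquad T=|pA\xi+A'\nabla d|-pA+g'+pg\,\xi\cdot\nabla d.
\]
It is therefore enough to find $A$ and $g$ such that, with $t=d(x)$,
\begin{equation}
|\xi|^p-T\geq1+c_pt^{-p}\qquad\mbox{for all }\xi\in\R^N.
\label{goal}
\end{equation}
Let
\[
L=\frac53-\frac2p,\qquad b=\frac{z_p}{L},\qquad t_1=b^{1/(p-2)},\qquad w(t)=bt^{2-p}.
\]
For $p\geq4$ we have $L\geq\frac76$ and $z_p\leq\frac{27}{64}$, so $b<\frac38$. We choose
\[
\begin{array}{lll}
A=2,&g=z_pt^{1-p}+\frac32t-2,&\mbox{for }t\leq t_1,\\[4pt]
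A=1+w,\quad&g=-\dfrac{A'}{p}=\dfrac{(p-2)w}{pt},\quad&\mbox{for }t>t_1.
\end{array}
\]
Since $w(t_1)=1$, $A$ is continuous. For $t\leq t_1$,
\[
tg(t)\geq L+\tfrac32t^2-2t\geq L-\tfrac23=\tfrac{p-2}{p}=t_1g(t_1+).
\]
Thus $g$ is positive and does not jump upward.

Suppose $t<t_1$. By Young's inequality, $|\xi|^p-T\geq2p-g'-(p-1)(2+g)^{p'}$. Apply (\ref{psi}) to $2+g$, for which $\theta=-3t^p/(2z_p)$. As $\theta<0$ and $p'\leq2$, we have $\Psi(\theta)\leq\theta^2/2$. Hence
\[
|\xi|^p-T\geq c_pt^{-p}+\frac p2-\frac{9t^p}{8z_p}.
\]
Since $t^p/z_p\leq b/z_p\leq\frac67$ and $p\geq4$, (\ref{goal}) follows.

Suppose $t>t_1$. We use the inequalities
\[
|A\xi-g\nabla d|\leq\frac{|A\xi-g\nabla d|^2}{2A}+\frac A2,\qquad
\frac p2A|\xi|^2\leq|\xi|^p+\frac{p-2}2A^{\frac p{p-2}}.
\]
The terms containing $\xi\cdot\nabla d$ cancel, and we obtain
\[
|\xi|^p-T\geq-g'-\frac{pg^2}{2A}+\frac p2A-\frac{p-2}2A^{\frac p{p-2}}.
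\]
Because $p/(p-2)\leq2$, Taylor's formula shows that the last two terms add up to at least $1-\frac{p}{2(p-2)}w^2\geq1-w^2$. Also $w/A\leq\frac12$ and $wt^2\leq t_1^2$. Hence
\[
|\xi|^p-T\geq1+bt^{-p}\Big[\frac{(p-1)(p-2)}p-\frac{(p-2)^2}{4p}-t_1^2\Big].
\]
We need the bracket to be at least $c_p/b=L/p'$, which means
\[
\frac{3p}4-\frac{11}3+\frac{14}{3p}-\frac2{p^2}\geq t_1^2.
\]
The left side equals $\frac38$ at $p=4$, and its derivative exceeds $\frac34-\frac{14}{48}>\frac5{16}$ for $p\geq4$. By Bernoulli's inequality,
\[
t_1^2\leq\Big(\frac38\Big)^{\frac2{p-2}}\leq1-\frac{5}{4(p-2)}\leq\frac38+\frac5{16}(p-4).
\]
This proves (\ref{goal}), and so $\Lambda_p\geq(h/p)^p$. The isoperimetric inequality gives $h(\Omega)\geq N(a_N/|\Omega|)^{1/N}$. Thus $(N/p)^p\leq\kappa_{N,p}\leq\Lambda_p(B)\leq\lambda_p(B)$, and the limits follow from (\ref{ball}).

(iii) We first construct, for each $\beta>0$, a function $g$ as in Lemma \ref{field} with
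\begin{equation}
-g'-g^2-2\beta g\geq\frac1{4t^2}-\frac{\beta^2}6,\qquad t>0.
\label{sixth}
\end{equation}
By scaling we may take $\beta=1$. Let $G$ be the logarithmic derivative of $\sqrt t\,I_0(\sqrt{7/6}\,t)$, where $I_0$ is the modified Bessel function. Then $G'+G^2=\frac76-\frac1{4t^2}$. At $t_0=\sqrt{3/2}$ the power series give
\[
2t_0G(t_0)=1+\frac74\cdot\frac{\sum_{i\geq0}(7/16)^i/(i!\,(i+1)!)}{\sum_{i\geq0}(7/16)^i/(i!)^2}>1+\frac74\cdot\frac{1.235}{1.488}>\sqrt6=2t_0 .
\]
So $G(t_0)>1$. At any $t<t_0$ with $G(t)=1$ we would have $G'(t)<0$, and therefore $G>1$ on $(0,t_0]$. The function equal to $G-1$ on $(0,t_0]$ and to $0$ afterwards satisfies (\ref{sixth}).

Next we use a level set argument in the spirit of the Bossel--Daners proof of the Faber--Krahn inequality for the Robin problem \cite{Da}. Suppose that $q\in C^1[0,1]$, $q(0)=0$ and $0\leq q\leq\beta$. Suppose also that $\Phi=q'+(N-1)q/r$ is nondecreasing and that $\Phi\geq\mu+q^2$ for a constant $\mu$.

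Let $|\Omega|=a_N$, let $f=u^2$ with $u\in C_c^\infty(\Omega)$, and let $f^*$ be the symmetric decreasing rearrangement of $f$. Put $r(\tau)=(|\{f>\tau\}|/a_N)^{1/N}$ and $Q=q(r(f))$. We have $r(f^*(x))\leq|x|$, so the coarea formula and the isoperimetric inequality give
\begin{align*}
\io Q|\nabla f|\,dx&\geq Na_N\int_0^\infty q(r(\tau))\,r(\tau)^{N-1}d\tau=\int_B\Phi(|x|)f^*dx\\
&\geq\io\Phi(r(f))f\,dx\geq\io(\mu+Q^2)f\,dx.
\end{align*}
Add (\ref{sup}) and use $(Q+g)|\nabla f|\leq|\nabla u|^2+(Q+g)^2u^2$. Since $Q\leq\beta$, we get
\[
\io|\nabla u|^2dx\geq\io(\mu-g'-g^2-2\beta g)u^2dx.
\]
By (\ref{sixth}), $\kappa_{N,2}\geq\mu-\beta^2/6$.

The first bound in (iii) follows from $q=\beta r$, $\beta=3N/7$ and $\mu=N\beta-\beta^2$. For the second take $q(r)=\omega J_{N/2}(\omega r)/J_{N/2-1}(\omega r)$ and $\beta=q(1)$. This function is increasing, and $\Phi=\omega^2+q^2$. \fin

{\bf Remark} For $p=2$ we obtain the following values. The first lower bound comes from (i), and the others from (iii) with $\omega=2.25,\ 2.9,\ 3.5$. The last row is taken from \cite{GN}.
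\[
\begin{array}{l|cccc}
N&2&3&4&5\\ \hline
k_2=N/4&0.5&0.75&1&1.25\\
\mbox{Theorem B}&2.07&3.7&6.08&8.9\\
\Lambda_2(B)&2.95\ldots&5.78\ldots&9.31\ldots&13.51\ldots
\end{array}
\]
The bound $\kappa_{N,2}\geq3N/2$ is quoted in the literature from \cite{EL}; see for instance \cite{LLL}. It cannot hold as stated, since for the disk $\Lambda_2(B)<3$. No numerics are needed to see that it fails: logarithmic cutoffs of $u=\sqrt{1-|x|}$ give $\Lambda_2(B)\leq3$, and then Theorem C gives $\kappa_{2,2}<3$. Theorem B gives more than $3N/2$ for every $N\geq4$: use the table for $N=4,5$, part (i) for $N=6,7$, and $\frac3{14}N^2$ for $N\geq8$. It does not decide whether $\kappa_{3,2}\geq9/2$.

\section{The ball is not extremal}

We begin with the ground state of the ball, written in the variable $t=1-|x|$. Put $\Lambda=\Lambda_p(B)>0$, $V(t)=c_pt^{-p}+\Lambda$ and $w(t)=(1-t)^{N-1}$.

\begin{lemma}\label{ground}
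There are Lipschitz functions $U_j:[0,1]\to[0,1]$, vanishing near $0$, such that $\int_0^1(|U_j'|^p-VU_j^p)w\,dt\to0$ and $U_j\to U$ in $C^1_{\rm loc}(0,1)$. The limit is smooth on $(0,1)$, with $U>0$ and $U'>0$, and
\begin{equation}
-(wU'^{\,p-1})'=wVU^{p-1},\qquad\int_0^{1/2}U'^{\,p}dt=\infty.
\label{gs}
\end{equation}
\end{lemma}
{\em Proof.} Minimize the quotient defining $\Lambda_p(B)$ over $W_0^{1,p}(\{|x|<1-1/j\})$, where the potential is bounded. The minima $\Lambda_j$ decrease to $\Lambda$. Replacing a function by its spherical $L^p$ mean does not increase the quotient. So there is a nonnegative radial minimizer $U_j(1-|x|)$, which is bounded by standard regularity. For $t>1/j$ it satisfies
\[
w|U_j'|^{p-2}U_j'(t)=\int_t^1(c_p\tau^{-p}+\Lambda_j)U_j^{p-1}w\,d\tau.
\]
Thus $U_j$ is nondecreasing, and we normalize it by $U_j(1)=1$. Then $U_j'^{\,p-1}\leq c_pt^{-p}+\Lambda_j$. A subsequence converges locally uniformly on $(0,1]$, and by the integral equation also in $C^1_{\rm loc}(0,1)$. The limit solves the corresponding equation with $U(1)=1$. Hence $U'>0$ and $U>0$ on $(0,1)$, and $U$ is smooth there. Also $\int_0^1(|U_j'|^p-VU_j^p)w=(\Lambda_j-\Lambda)\int_0^1U_j^pw\to0$.

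It remains to show that the integral in (\ref{gs}) diverges. Let $z=t^{p-1}w(U'/U)^{p-1}$. The equation and $1-Nt\leq w\leq1$ give
\[
tz'\leq-F(z)+Nt,\qquad F(z)=c_p-(p-1)z+(p-1)z^{p'}.
\]
Here $F(z)=z_p\Psi(1-z/z_p)$ is positive except at $z=z_p$. So $z-Nt$ is nonincreasing, and $z$ has a limit in $[0,\infty]$ as $t\to0$. If this limit were not $z_p$, we would have $tz'\leq-c(1+z)^{p'}$ for small $t$. That is impossible, since $\int_0dt/t$ diverges and $\int_0^\infty(1+z)^{-p'}dz$ converges. Hence $z\to z_p$ and $z\leq z_p+Nt$. For small $t$ this gives
\[
\frac ct\leq\frac{U'}U\leq\frac1{p't}+C.
\]
The upper bound implies $U\geq c\,t^{1/p'}$, and then the lower bound implies $U'^{\,p}\geq c/t$. \fin

{\em Proof of Theorem C} (i). For small $\epsilon>0$ let $\{n_1,\dots,n_J\}$ be a maximal subset of $S^{N-1}$ with mutual distances at least $\epsilon$. Set
\[
P_\epsilon=\{x:\ x\cdot n_i<1,\ 1\leq i\leq J\}.
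\]
Every unit vector is within $\epsilon$ of some $n_i$. Therefore
\begin{equation}
J\geq c\,\epsilon^{1-N},\qquad(1-\epsilon^2/2)P_\epsilon\subset B,
\label{net}
\end{equation}
with $c=c(N)>0$. In $P_\epsilon$ we have $d(x)=1-\max_ix\cdot n_i$, so $\{d>t\}=(1-t)P_\epsilon$. Writing $\mathcal Q[u]=\int_{P_\epsilon}(|\nabla u|^p-V(d)|u|^p)dx$, we obtain
\[
\mathcal Q[U_j(d)]=N|P_\epsilon|\int_0^1(|U_j'|^p-VU_j^p)w\,dt\longrightarrow0,\qquad j\to\infty.
\]

We now lower the energy by a perturbation under each facet. Consider the cylinders
\[
Z_i=\{(1-t)n_i+y:\ 0<t<\tfrac12,\ y\perp n_i,\ |y|<\epsilon/4\}.
\]
For $x\in Z_i$ and $l\neq i$ we have $x\cdot(n_i-n_l)\geq|n_i-n_l|(\frac14|n_i-n_l|-|y|)>0$. Hence the $Z_i$ are disjoint subsets of $P_\epsilon$, and $d=t$ on each of them.

Fix a radial $\zeta\in C_c^\infty(\R^{N-1})$ supported in $\{|y|<\frac14\}$ with $\int\zeta=1$, and let $K=\int|\nabla\zeta|^2$. For $f\in C_c^\infty(0,\frac12)$ define $\varphi=\epsilon^2f(t)\zeta(y/\epsilon)$ on each $Z_i$, and $\varphi=0$ elsewhere. On $Z_i$,
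\[
|\nabla(U(d)+\varphi)|^2=(U'+\epsilon^2f'\zeta)^2+\epsilon^2f^2|\nabla\zeta|^2,
\]
where $\zeta$ and $\nabla\zeta$ are evaluated at $y/\epsilon$. Since $U$ and $U'$ are positive on the support of $f$, Taylor's formula gives
\[
\lim_{j\to\infty}\mathcal Q[U_j(d)+\varphi]=J\epsilon^{N+1}\big(\mathcal I(f)+O(\epsilon^2)\big).
\]
Here, by the equation in (\ref{gs}),
\begin{align*}
\mathcal I(f)&=p\int_0^{1/2}\Big(U'^{\,p-1}f'-VU^{p-1}f+\frac K2U'^{\,p-2}f^2\Big)dt\\
&=p\int_0^{1/2}\Big(-\frac{N-1}{1-t}U'^{\,p-1}f+\frac K2U'^{\,p-2}f^2\Big)dt.
\end{align*}
Take $f=\chi U'/K$ with $\chi\in C_c^\infty(0,\frac12)$, $0\leq\chi\leq1$. Then $\mathcal I(f)\leq-\frac p{2K}\int\chi U'^{\,p}dt$. By (\ref{gs}) we can make this as negative as we wish.

For small $\epsilon$ we have $\int_{P_\epsilon}|U_j(d)+\varphi|^pdx\leq2^{p+N}a_N$. With (\ref{net}) it follows that
\[
\limsup_{\epsilon\to0}\epsilon^{-2}\big(\Lambda_p(P_\epsilon)-\Lambda\big)\leq c'\,\mathcal I(f)
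\]
whenever $\mathcal I(f)<0$, where $c'>0$ depends only on $N$ and $p$. The left side is therefore $-\infty$. So for small $\epsilon$ the polytope $P=(1-\epsilon^2/2)P_\epsilon\subset B$ satisfies
\[
\Lambda_p(P)=(1-\epsilon^2/2)^{-p}\Lambda_p(P_\epsilon)<\Lambda.
\]
Dilating $P$ until it has the volume, surface area or diameter of $B$ does not increase $\Lambda_p$.

\medskip
(ii) Theorem B of \cite{BFT3} gives $\Lambda_2(B)\geq(N-1)(N-3)/4$ for $N\geq3$. With (\ref{ball}) this shows that $\Lambda_2(B)/N^2\to\frac14$.

To bound $\kappa_{N,2}$ we use a random polytope. Let $\pi_N(s)$ be the normalized measure of the cap $\{\omega\in S^{N-1}:\omega_1\geq s\}$. The density of $\omega_1$ is proportional to $(1-s^2)^{(N-3)/2}$. Hence $\pi_N(\frac12)\to0$ and
\[
\pi_N(\tfrac12-\tfrac sN)/\pi_N(\tfrac12)\to e^{2s/3},
\]
locally uniformly in $s\in\R$. Choose $J=\lceil1/\pi_N(\frac12)\rceil$ independent uniform points $n_i\in S^{N-1}$. With $\hat x=x/|x|$, define
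\[
y=N(1-|x|),\qquad\tau=N\big(\tfrac12-\max_ix\cdot n_i\big),\qquad\sigma=\tau-\tfrac y2=N|x|\big(\tfrac12-\max_i\hat x\cdot n_i\big).
\]
For fixed $y$,
\[
{\rm Prob}(\sigma>s)=\Big(1-\pi_N\big(\tfrac12-\tfrac s{N|x|}\big)\Big)^J\longrightarrow\exp(-e^{2s/3}).
\]
Thus $\sigma$ converges in law to a probability measure $m$ that does not depend on $y$.

Let $F\in C_c^\infty((0,\infty)\times\R)$ and $u=e^{y/2}F(\tau,\sigma)$. On the support of $u$ we have $|y|<C$ for some $C=C(F)$. So $u$ is a test function on the convex domain
\[
\Omega_N=\{\tau>0\}\cap\{|x|<1+C/N\},
\]
and $d\leq\tau/N$ there. If $n$ is the point $n_i$ at which the maximum is attained, then almost everywhere
\[
\nabla u=-Ne^{y/2}\big[\tfrac12F\hat x+F_\tau n+F_\sigma(n-\tfrac12\hat x)\big].
\]
On the support of $u$ we have $n\cdot\hat x=\frac12+O(1/N)$, and so
\[
|\nabla u|^2=N^2e^y\big[\tfrac14F^2+\tfrac12FF_\tau+F_\tau^2+\tfrac32F_\tau F_\sigma+\tfrac34F_\sigma^2+O(1/N)\big].
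\]
The radial volume element is $a_N(1-y/N)^{N-1}dy$, and $(1-y/N)^{N-1}\to e^{-y}$. We take expectations, let $N\to\infty$, and change variables from $y$ to $\tau$ at fixed $\sigma$. The term $FF_\tau$ integrates to zero. For any constant $c$ we find
\[
\frac1{2a_NN^2}\,{\bf E}\int\Big(|\nabla u|^2-\frac{N^2u^2}{4\tau^2}-\big(\tfrac14-c\big)N^2u^2\Big)dx\longrightarrow\mathcal J[F]+c\iint F^2d\tau\,dm,
\]
where
\[
\mathcal J[F]=\iint\Big(F_\tau^2-\frac{F^2}{4\tau^2}+\frac32F_\tau F_\sigma+\frac34F_\sigma^2\Big)d\tau\,dm(\sigma).
\]
Suppose $\mathcal J[F]<0$. Then for some $c>0$ and all large $N$, some choice of the $n_i$ gives $\Lambda_2(\Omega_N)<(\frac14-c)N^2$. Since $(|\Omega_N|/a_N)^{1/N}\leq1+C/N$, this proves the assertion.

To find such an $F$, choose $\zeta\in C_c^\infty(\R)$ with $\int\zeta\,dm=0$ and $\int\zeta'dm=-1$. This is possible because the density of $m$ and its derivative are linearly independent. Fix a nonzero $f\geq0$ in $C_c^\infty(1,2)$. Let $Y(\tau)=\sqrt\tau\,\chi(T^{-1}\log\tau)$, where $T\geq1$, $\chi\in C_c^\infty(\R)$ and $\chi=1$ on $[-1,1]$. Then $\int_0^\infty(Y'^2-Y^2/(4\tau^2))d\tau=T^{-1}\int\chi'^2$, and therefore
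\[
\mathcal J[Y+\epsilon f\zeta]=\frac1T\int\chi'^2-\frac{3\epsilon}4\int_1^2\frac{f}{\sqrt\tau}\,d\tau+C_1\epsilon^2,
\]
with $C_1$ independent of $T$ and $\epsilon$. This is negative if we take first $\epsilon$ small and then $T$ large. Since $m$ is a finite measure, $\mathcal J$ stays negative after we multiply $Y+\epsilon f\zeta$ by $\chi(\sigma/T')$ with $T'$ large. \fin

\end{document}
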